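\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\vk{\varkappa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf Classification of quasi-free states on algebras of multicomponent commutation relations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent We classify the quasi-free states on the algebra of the multicomponent commutation relations (MCR) governed by an arbitrary continuous unitary solution $Q$ of the functional Yang--Baxter equation. Lytvynov and Othman constructed a family of gauge-invariant quasi-free states under five further assumptions on $Q$. We show that such states exist for every $Q$. A covariance $K$ occurs if and only if it satisfies a support condition and the inequalities $K\ge0$, $1+\vk_*K\ge0$, where the integer $\vk_*$ is the least eigenvalue of the partial trace of $Q(y,y)$. One of the five assumptions is built into the original form of the defining formula, and we classify the states for that form as well. We also find all strongly quasi-free states. In particular, we construct ones that are not gauge-invariant, a possibility which Lytvynov and Othman left open.
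}\vspace{2mm}

\noindent{\bf Keywords:} Plekton; Quasi-free state; Yang--Baxter equation; Crossing symmetry\vspace{2mm}

\noindent{\bf Mathematics Subject Classification (2020):} 81R10, 81V27, 47L90, 16T25.

\section{Introduction and preliminaries}

Lytvynov and Othman \cite{LO} introduced two notions of a quasi-free state for a multicomponent quantum system and constructed such states for a special class of exchange matrices. The purpose of this paper is to find all states of both kinds, for all exchange matrices.

\subsection{Multicomponent commutation relations}

We use the setting of \cite{LO}; see \cite{LM,DKLP} for background. Let $X=Y\times Z$, where $Y=\R$ and $Z=\R^{d-1}$, $d\ge2$. We write $x=(y,z)$ and $\mathcal G=L^2(Z;\C)$. Let $V=\C^r$, with standard basis $(e_i)$ and bilinear form $\langle u,v\rangle=\sum_iu^iv^i$. Inner products are linear in the first argument. The functional $\Tr$ on $V^{\otimes2}$ is given by $\Tr(u\otimes v)=\langle u,v\rangle$, and $\Tr_i$ and $M_i$ denote $\Tr$ and $M\in\mathcal L(V^{\otimes2})$ acting in the factors $i,i+1$ of $V^{\otimes n}$. The ordinary trace is $\tr$, and $\ptr_k$ is the partial trace over the $k$th factor.

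Throughout, $Q:Y^2\to\mathcal L(V^{\otimes2})$ is a continuous function with unitary values such that $Q(y_1,y_2)^*=Q(y_2,y_1)$ and
\[
Q_1(y_1,y_2)Q_2(y_1,y_3)Q_1(y_2,y_3)=Q_2(y_2,y_3)Q_1(y_1,y_3)Q_2(y_1,y_2).
\]
Write $M\,e_i\otimes e_j=\sum_{k,l}M^{kl}_{ij}\,e_k\otimes e_l$, and define $\wt M$ and $\wh M$ by
\[
\wt M^{kl}_{ij}:=M^{ik}_{jl},\qquad \wh M:=\wt{\wt M},\quad\text{so that}\quad \wh M^{kl}_{ij}=M^{ji}_{lk}.
\]
The map $M\mapsto\wh M$ is an involutive, trace-preserving $*$-antiautomorphism. Hence $\wh Q(y_1,y_2)$ is unitary, with adjoint $\wh Q(y_2,y_1)$. The $Q$-MCR are
\begin{align*}
A_i^+(x_1)A_j^+(x_2)&=\textstyle\sum_{k,l}Q(y_2,y_1)^{kl}_{ij}\,A_k^+(x_2)A_l^+(x_1),\\
A_i^-(x_1)A_j^-(x_2)&=\textstyle\sum_{k,l}\wh Q(y_2,y_1)^{kl}_{ij}\,A_k^-(x_2)A_l^-(x_1),\\
A_i^-(x_1)A_j^+(x_2)&=\delta_{ij}\,\delta(x_1-x_2)+\textstyle\sum_{k,l}\wt Q(y_1,y_2)^{kl}_{ij}\,A_k^+(x_2)A_l^-(x_1).
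\end{align*}
Our $\wt Q$ is the one for which these relations hold in the Fock space \cite{BS,DKLP}. Formula (7) of \cite{LO} rotates the indices in the opposite direction. The two conventions agree when $\wh Q=Q$, which is assumed in the main theorem of \cite{LO}.

\subsection{Quasi-free states}

For bosons and fermions, gauge-invariant quasi-free states were constructed by Araki, Woods \cite{AWo} and Araki, Wyss \cite{AWy}, and general ones are treated in \cite{A,AS}. Lytvynov \cite{L} extended the doubling construction of \cite{AWo,AWy} to anyons.

The closest earlier result is \cite[Theorem~5.7]{LO}; see also \cite{O}. It rests on \cite[Assumption~5.4]{LO}, which requires that (i) $\wt Q$ be unitary with $\wt Q(y_1,y_2)^*=\wt Q(y_2,y_1)$; (ii), (iii) $Q$ and $\wt Q$ be invariant under the double rotation; (iv) $\Tr\wt Q(y,y)=\vk\Tr$ for a constant $\vk$; (v) a Yang--Baxter equation hold on the doubled space. The theorem associates a gauge-invariant quasi-free state with each $K\in\mathcal L(\mathcal G)$ such that $K$ and $1+\vk K$ are positive and non-zero. It also shows that this state is strongly quasi-free exactly when $\wt Q(y_1,y_2)=Q(y_2,y_1)$. Condition (i) is needed for the doubling. It fails, for example, for Yang's solution.

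We also draw on the following work. J{\o}rgensen, Schmitt and Werner \cite{JSW} obtained KMS states on Wick algebras from density matrices in the Fock space. For constant $Q$ and finitely many modes, Wang and Hazzard \cite{WH1} computed partition functions and thermal occupation numbers, and a thermal four-point function for $Q=-1$ appears in \cite{GB}. Pair creation and Bogoliubov Hamiltonians for constant $Q$ are studied in \cite{WH2}. Conditions of the type $\wt Q(y_1,y_2)=Q(y_2,y_1)$ are known as crossing symmetry; see \cite{CL} for their role in twisted Araki--Woods algebras.

\subsection{A brief description of the results}

The relevant invariant of $Q$ is the self-adjoint matrix
\begin{equation}\label{kappa}
\vk(y):=\ptr_2Q(y,y),\qquad\text{equivalently}\quad \Tr\wt Q(y,y)\,v\otimes v'=\langle v,\vk(y)v'\rangle .
\end{equation}
Lechner, Pennig and Wood \cite[Section~4]{LPW} proved that the eigenvalues of the partial trace of a unitary involutive solution of the constant Yang--Baxter equation in finite dimension are non-zero integers. Since $Y$ is connected, the eigenvalues of $\vk(y)$ and their multiplicities do not depend on $y$, and the spectral projections are continuous. We denote the least eigenvalue by $\vk_*$. Thus $\vk_*\in\{\pm1,\dots,\pm r\}$.

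Theorem~\ref{thmG} lists all covariances of gauge-invariant quasi-free states, with no assumption on $Q$. They may be singular or non-local in $y$. For covariances of the form used in \cite{LO}, the exact range is $K\ge0$, $1+\vk_*K\ge0$. The proof replaces the doubling by a limit of Gibbs states over finite subsets of $Y$.

Theorem~\ref{thmS} lists all strongly quasi-free states. Non-Fock ones exist only if $\vk(y)\equiv1$ or $\vk(y)\equiv-1$. Their covariances are the usual bosonic or fermionic ones, subject to a support condition and a local form of crossing symmetry. Corollary~\ref{corS} gives the states without gauge invariance that were anticipated at the end of \cite[Section~1.3]{LO}.

As in \cite{LO}, $Q$ is continuous and covariances are scalar in $V$. We do not treat matrix-valued covariances.

Section~\ref{sec2} contains the definitions and a discretization lemma, and Section~\ref{sec3} treats finite-dimensional Gibbs states. The two theorems are proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} deals with the original form of the gauge-invariant Wick formula, and Section~\ref{sec7} gives examples.

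\section{The $Q$-MCR algebra and its states}\label{sec2}

The symbol $C_0$ stands for continuous functions with compact support, and $\odot$ for the algebraic tensor product. Let $\mathbf G=\mathcal G^+\oplus\mathcal G^-$ be the sum of two copies of $\mathcal G$. We write $g^\sharp$ for the copy of $g$ in $\mathcal G^\sharp$ and put $(g^\sharp)^*:=\bar g^{\,-\sharp}$. A {\it kernel} is an element of $C_0(Y^n;V^{\otimes n})\odot\mathbf G^{\odot n}$. The kernel
\begin{equation}\label{kernel}
F=\varphi\otimes\mathbf g_1\otimes\dots\otimes\mathbf g_n,\qquad \mathbf g_k=g_k^{\sharp_k},
\end{equation}
has {\it signs} $(\sharp_1,\dots,\sharp_n)$ and stands for
\[
\Phi(F)=\int_{X^n}\big\langle\varphi(y_1,\dots,y_n)g_1(z_1)\dotsm g_n(z_n),A^{\sharp_1}(x_1)\otimes\dots\otimes A^{\sharp_n}(x_n)\big\rangle\,dx_1\dotsm dx_n .
\]
Kernels and constants span a $*$-algebra $\mathbb B$. Its product is the tensor product. Its involution conjugates $\varphi$, reverses the order of the variables and tensor factors, and replaces $\mathbf g_k$ by $\mathbf g_k^*$.

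For a continuous $C:Y^2\to\mathcal L(V^{\otimes2})$, let $U_i^CF$ be obtained from \eqref{kernel} by interchanging $\mathbf g_i$ and $\mathbf g_{i+1}$ and replacing $\varphi$ by $C_i(y_i,y_{i+1})\varphi(\dots,y_{i+1},y_i,\dots)$. We write $U_i$, $\wh U_i$, $\wt U_i$ when $C(y_1,y_2)$ equals $Q(y_1,y_2)$, $\wh Q(y_1,y_2)$, $\wt Q(y_2,y_1)$, respectively. The $U_i$ generate a representation $\pi\mapsto U_\pi$ of $S_n$. With $\Pi_n:=\sum_{\pi\in S_n}U_\pi$, we have
\begin{equation}\label{fact}
\Pi_n=(1\otimes\Pi_{n-1})(1+U_1+U_1U_2+\dots+U_1\dotsm U_{n-1}).
\end{equation}

Call the pairs of signs $(+,+)$, $(-,-)$, $(-,+)$ {\it admissible}. For these three pairs, respectively, put
\[
Q'(y_1,y_2):=Q(y_1,y_2),\quad \wh Q(y_1,y_2),\quad \wt Q(y_2,y_1),
\]
and let $U_i':=U_i^{Q'}$. Put $\gamma(g^-,g'^+):=\int_Zgg'\,dz$, and $\gamma:=0$ for equal signs. Let $c_iF$ be obtained from $F$ by deleting $\mathbf g_i,\mathbf g_{i+1}$ and replacing $\varphi$ by $\gamma(\mathbf g_i,\mathbf g_{i+1})\int_Y\Tr_i\varphi(\dots,y,y,\dots)\,dy$. The $Q$-MCR algebra $\mathbb A$ is the quotient of $\mathbb B$ by the relations
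\begin{equation}\label{rel}
\Phi(F)=\Phi(U_i'F)+\Phi(c_iF)\qquad\text{whenever $(\sharp_i,\sharp_{i+1})$ is admissible.}
\end{equation}
As in \cite{LO}, states are required to be continuous in $\varphi$. By \eqref{rel}, a state is determined by its values on Wick-ordered kernels, in which all plus signs precede all minus signs. If all signs of $F$ are $+$, we write $A^+(F)$ for $\Phi(F)$.

A {\it covariance} on $\mathcal G$ is a bilinear map $(g,g')\mapsto\rho[g,g']$ into the complex Radon measures on $Y^2$. Its support $\supp\rho$ is the closure of the union of the supports of these measures. It defines sesquilinear forms
\[
\rho^{\otimes n}(F,F'):=\int_{Y^{2n}}\big(\varphi(y_1,\dots,y_n),\varphi'(y'_1,\dots,y'_n)\big)\prod_{k=1}^n\rho[g_k,\bar g_k'](dy_k\,dy_k').
\]
For $n=1$ we write $\rho(\cdot,\cdot)$, and we use this notation also for scalar functions $u\in C_0(Y)\odot\mathcal G$.

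\begin{definition}\label{defG}
A state $\tau$ on $\mathbb A$ is {\it gauge-invariant quasi-free} with covariance $\rho$ if, for all kernels $F$, $F'$ with plus signs, of lengths $m,n\ge0$,
\begin{equation}\label{gi}
\tau\big(A^+(F)A^+(F')^*\big)=\delta_{mn}\,\rho^{\otimes n}(\Pi_nF,F').
\end{equation}
\end{definition}

In \cite[Definition~5.1(ii)]{LO}, the matrices $Q$ act on the variables of the operators $A^-$, whose exchange is governed by $\wh Q$. We will see in Proposition~\ref{orig} that the states defined there are exactly those of Definition~\ref{defG} for which $\wh Q=Q$ on the set occupied by the particles.

For a pair partition $\xi$ of $\{1,\dots,n\}$, define a functional $\Theta_\xi(y_1,\dots,y_n)$ on $V^{\otimes n}$ recursively, starting with $\Theta_\varnothing=1$. Let $\{i,j\}\in\xi$, $i<j$, be the pair with the largest $i$. Let $\xi'$ and $\mathbf y'$ arise from $\xi$ and $\mathbf y=(y_1,\dots,y_n)$ by deleting the places $i$ and $j$. Then
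\begin{equation}\label{theta}
\Theta_\xi(\mathbf y):=\Theta_{\xi'}(\mathbf y')\,\Tr_i\,Q_{i+1}(y_i,y_{i+1})Q_{i+2}(y_i,y_{i+2})\dotsm Q_{j-1}(y_i,y_{j-1}).
\end{equation}
This is the functional $\mathbb T^{(n)}(\xi)Q(\xi;\mathbf y)$ of \cite{LO}. For a covariance $\lambda$ on $\mathbf G$, put
\[
W_\lambda(F):=\sum_\xi\int_{Y^n}\Theta_\xi(\mathbf y)\varphi(\mathbf y)\prod_{\{i,j\}\in\xi,\ i<j}\lambda[\mathbf g_i,\mathbf g_j](dy_i\,dy_j).
\]
For $n=2$ this is a bilinear form $\lambda(\cdot,\cdot)$, which we use also on $C_0(Y)\odot\mathbf G$.

\begin{definition}
A state $\tau$ is {\it strongly quasi-free} with covariance $\lambda$ if $\tau(\Phi(F))=W_\lambda(F)$ for all kernels $F$.
\end{definition}

This is \cite[Definition~5.1(i)]{LO} extended by multilinearity and continuity, since the vectors $g^++\bar g^-$ form a real form of $\mathbf G$.

We will use two standard facts about a positive semidefinite form given by a covariance. First, it remains positive on bounded Borel functions of $y$ with compact support. Second, by the Cauchy--Schwarz inequality, a function of zero norm is orthogonal to all functions. We write $\nu^{(2)}$ for the image of $dy$ under $y\mapsto(y,y)$.

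\begin{lemma}\label{disc}
Let $\Lambda\subset Y$ be a compact interval, $\sim$ a closed equivalence relation on $Y$, $D_1,D_2\subset Y$ closed sets, and $\varepsilon>0$. There is a Borel map $p:\Lambda\to\Lambda$ with finite range such that $|p(y)-y|\le\varepsilon$, $p(D_k\cap\Lambda)\subset D_k$, and $y\sim y'$ implies $p(y)\sim p(y')$.
\end{lemma}

\begin{proof}
Partition $\Lambda$ into finitely many $\sigma$-compact sets $\Delta_\alpha$ of diameter at most $\varepsilon$, each contained in or disjoint from each $D_k$. The set $[\Delta_\alpha]$ of points of $\Lambda$ equivalent to a point of $\Delta_\alpha$ is $\sigma$-compact, because $\sim$ is closed. Let $\Sigma$ run through the atoms of the finite Boolean algebra generated by the sets $[\Delta_\alpha]$, and fix $y_\Sigma\in\Sigma$. If $\Sigma\cap\Delta_\alpha\ne\varnothing$, then $\Sigma\subset[\Delta_\alpha]$, so there is $y_{\Sigma,\alpha}\in\Delta_\alpha$ equivalent to $y_\Sigma$. Put $p:=y_{\Sigma,\alpha}$ on $\Sigma\cap\Delta_\alpha$. Equivalent points lie in the same $\Sigma$, so their images are equivalent.
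\end{proof}

\section{Gibbs states in finite dimension}\label{sec3}

Let $H$ be a finite-dimensional Hilbert space, and let $U$ be a self-adjoint unitary on $H^{\otimes2}$ with $U_1U_2U_1=U_2U_1U_2$. We recall the Fock representation \cite{BS,DKLP}. Put $P_n:=\Pi_n/n!$. The Fock space is $\bigoplus_nP_nH^{\otimes n}$, with the squared norm of the $n$th summand multiplied by $n!$. On finite vectors, let $a^+(f)G:=P_{n+1}(f\otimes G)$ and $a(f):=a^+(f)^*$. Extend $a^+$ multiplicatively to tensors, and put $\iota_f(g\otimes G):=(g,f)G$. By \eqref{fact},
\begin{equation}\label{ann}
a(f)P_nG=P_{n-1}\,\iota_f(1+U_1+\dots+U_1\dotsm U_{n-1})G .
\end{equation}
With $b$ running through an orthonormal basis of $H$, we therefore have
\begin{equation}\label{fock}
a^+(U_iF)=a^+(F),\qquad a(f)a^+(g)=(g,f)+\sum_ba^+\big(\iota_fU(g\otimes b)\big)a(b).
\end{equation}

Call $k\in\mathcal L(H)$ {\it natural} if $U(k\otimes1)=(1\otimes k)U$. Natural operators form a $*$-algebra. If $k^{(i)}$ denotes a natural $k$ acting in the $i$th factor, then $U_\pi k^{(i)}U_\pi^{-1}=k^{(\pi(i))}$. The following fact is essentially contained in \cite[Section~3]{LPW}; we give a direct proof.

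\begin{lemma}\label{nat}
The operator $\vk:=\ptr_2U$ is natural and commutes with every natural operator $k$.
\end{lemma}

\begin{proof}
Let $T:=U(1\otimes\vk)U=\ptr_3(U_1U_2U_1)=\ptr_3(U_2U_1U_2)$. Then $\ptr_2T=\ptr_2\ptr_3U_1=(\dim H)\vk$. So $\tr\big(T(\vk\otimes1)\big)$, $\tr T^2$ and $\tr(\vk\otimes1)^2$ all equal $\dim H\,\tr\vk^2$. Hence $\tr(T-\vk\otimes1)^2=0$, and $T=\vk\otimes1$. Finally, $\vk k=\ptr_2(k^{(2)}U)=\ptr_2(Uk^{(2)})=k\vk$.
\end{proof}

\begin{proposition}\label{gibbs}
Let $H_0\subset H$ be a subspace such that $H_0^{\otimes2}$ is invariant under $U$. Let $U^0$ be the restriction and $\vk:=\ptr_2U^0$. Let $K\ge0$ be an operator in $H_0$ that is natural for $U^0$ and such that $1+\vk K$ is strictly positive. Extend $K$ by zero to $H$. Then the $*$-algebra generated by the $a^+(f)$, $f\in H$, has a state $\omega$ with
\begin{equation}\label{omega}
\omega\big(a^+(F)a^+(F')^*\big)=\delta_{mn}(K^{\otimes n}\Pi_nF,F'),\qquad F\in H^{\otimes m},\ F'\in H^{\otimes n}.
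\end{equation}
\end{proposition}

\begin{proof}
We first work in $H_0$. Put
\[
h:=K(1+\vk K)^{-1}\ge0,\qquad k_t:=h(1-t\vk h)^{-1},\qquad Z(t):=\exp\int_0^t\tr k_s\,ds .
\]
Since $1-\vk h=(1+\vk K)^{-1}>0$, the functions $k_t$ and $Z(t)$ are holomorphic in a convex neighbourhood of $[0,1]$. By Lemma~\ref{nat}, $k_t$ is natural. Moreover $k_0=h$, $k_1=K$ and $\frac d{dt}k_t=\vk k_t^2$. Let $D_n(t):=Z(t)\,k_t^{\otimes n}\Pi_n$, so that $D_0=Z$. We claim that
\begin{equation}\label{ode}
\tfrac d{dt}D_n(t)=\ptr_{n+1}D_{n+1}(t).
\end{equation}
Indeed, $\Pi_{n+1}=\big(1+\sum_{i\le n}U_{(i\ n+1)}\big)\Pi_n$ and $U_{(i\ n+1)}=U_{(i\ n)}U_nU_{(i\ n)}$. For natural $k$,
\[
\ptr_{n+1}\big(k^{(n+1)}U_{(i\ n+1)}\big)=U_{(i\ n)}(\vk k)^{(n)}U_{(i\ n)}=(\vk k)^{(i)}.
\]
So both sides of \eqref{ode} equal $\big(\tr k_t+\sum_{i\le n}(\vk k_t)^{(i)}\big)D_n(t)$.

By \eqref{ode}, the $M$th derivative of $D_n$ at $0$ is
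\[
E_{n,M}:=\ptr_{n+1}\dotsm\ptr_{n+M}\big(h^{\otimes(n+M)}\Pi_{n+M}\big)\ge0 .
\]
By Pringsheim's theorem, a power series with non-negative coefficients is singular at the positive point of its circle of convergence. Applying this to $(D_n(t)F,F)$, we see that the Taylor series of $D_n$ converges at $t=1$:
\begin{equation}\label{sum}
\sum_{M\ge0}\frac{E_{n,M}}{M!}=Z(1)\,K^{\otimes n}\Pi_n .
\end{equation}

Extend $h$ by zero to $H$. Since $H_0^{\otimes N}$ reduces every $U_\pi$, the operator $h^{\otimes N}$ commutes with $P_N$ and \eqref{sum} remains true in $H^{\otimes n}$. Define
\[
\omega(a):=Z(1)^{-1}\sum_{N\ge0}\tr\big(h^{\otimes N}a_N\big),
\]
where $a_N$ is the compression of $a$ to $P_NH^{\otimes N}$. For $a=a^+(F)a^+(F')^*$, we have $a_N=0$ unless $m=n\le N$. In that case
\[
a_N=\tfrac{N!}{(N-n)!}\,P_N\big((\cdot\,,F')F\otimes1\big)P_N,\qquad \tr(h^{\otimes N}a_N)=\frac{(E_{n,N-n}F,F')}{(N-n)!}.
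\]
By \eqref{sum}, the series converges and \eqref{omega} holds. By \eqref{fock}, these elements $a$ span the algebra. The functional $\omega$ is positive because $h\ge0$.
\end{proof}

\section{Gauge-invariant quasi-free states}\label{sec4}

For a covariance $\rho$ on $\mathcal G$, let $Y_0:=\{y\mid(y,y)\in\supp\rho\}$. If the form $\rho$ is positive, then $\supp\rho\subset Y_0^2$ by the Cauchy--Schwarz inequality.

\begin{theorem}\label{thmG}
A covariance $\rho$ on $\mathcal G$ belongs to a (necessarily unique) gauge-invariant quasi-free state on $\mathbb A$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(G1)] $\rho(u,u)\ge0$ for all $u\in C_0(Y)\odot\mathcal G$.
\item[\rm(G2)] $\|u\|_{L^2(X)}^2+\vk_*\,\rho(u,u)\ge0$ for all $u\in C_0(Y)\odot\mathcal G$.
\item[\rm(G3)] $Q(y,w)=Q(y',w)$ for all $(y,y')\in\supp\rho$ and $w\in Y_0$.
\end{itemize}
\end{theorem}

\begin{proof}
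{\it Necessity.} Condition (G1) is the case $n=1$ of \eqref{gi}. For $n=2$, the form \eqref{gi} is Hermitian, so $\rho^{\otimes2}(UF,F')=\rho^{\otimes2}(F,UF')$. After renaming the variables, this says that
\begin{equation}\label{comm}
\big[Q(y_1,y_2)-Q(y_1',y_2')\big]\,\rho[g_2,\bar g_1'](dy_1\,dy_1')\,\rho[g_1,\bar g_2'](dy_2\,dy_2')=0 .
\end{equation}
Thus $Q(y_1,y_2)=Q(y_1',y_2')$ whenever $(y_1,y_1'),(y_2,y_2')\in\supp\rho$. Taking $y_2=y_2'=w$ gives (G3).

In particular, $Q(y',y)=Q(y,y)=Q(y',y')$ for $(y,y')\in\supp\rho$. Hence \eqref{rel} and \eqref{kappa} give
\[
\tau\big(A^+(f)^*A^+(f)\big)=\|f\|^2+\rho(\vk f,f),
\]
where $\vk f$ is the pointwise product with $\vk(y)$. Let $E(y)$ be the spectral projection of $\vk(y)$ for the eigenvalue $\vk_*$, and let $\ell$ be its rank. We have $E(y)=E(y')$ on $\supp\rho$. Take $f=u\,E(\cdot)e_k$ and sum over $k$. The result is $\ell\big(\|u\|^2+\vk_*\rho(u,u)\big)\ge0$, which is (G2).

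{\it Sufficiency.} Fix a compact interval $\Lambda$ and a finite-dimensional subspace $\mathcal G_0\subset\mathcal G$ that is invariant under conjugation. Let $\mathbb B_0\subset\mathbb B$ be spanned by the constants and the kernels \eqref{kernel} with $\supp\varphi\subset\Lambda^n$ and $g_k\in\mathcal G_0$.

{\it Step 1: a finite model.} Write $y\sim y'$ if $Q(y,w)=Q(y',w)$ for all $w\in Y_0$. For $0<\varepsilon<1$, take $p$ from Lemma~\ref{disc} with $D_1=D_2=Y_0$, and let $\mathsf Y:=p(\Lambda)$. Let $m$ be the image of $dy$ under $p$, plus $\varepsilon$ times the uniform probability measure on $\mathsf Y$. Put
\[
L:=L^2(\mathsf Y,m)\otimes\mathcal G_0,\qquad H:=V\otimes L,\qquad H_0:=V\otimes L^2(\mathsf Y\cap Y_0,m)\otimes\mathcal G_0 .
\]
The restriction of $Q$ to $\mathsf Y^2$ defines an operator $U$ on $H^{\otimes2}$ as in Section~\ref{sec3}. It leaves $H_0^{\otimes2}$ invariant, and $\ptr_2U^0$ is multiplication by $\vk(y)$.

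Define $K_0\in\mathcal L(L)$ by $(K_0u,u'):=\rho(u\circ p,u'\circ p)$, where $u\circ p$ is extended by zero outside $\Lambda$. By (G1), $K_0\ge0$. Since $\|u\circ p\|<\|u\|_L$ for $u\ne0$, (G2) gives $1+\vk_*K_0>0$.

By (G3) and the choice of $p$, we have $K_0=\bigoplus_CK_C$. Here $C$ runs through the equivalence classes of $\mathsf Y\cap Y_0$, and $K_C$ acts in $L^2(C,m)\otimes\mathcal G_0$. The function $Q$ is constant on the product of any two such classes. Hence $K:=1_V\otimes K_0$ is natural for $U^0$. On the block of $C$, the operator $1+\vk K$ equals $1+\vk(y)\otimes K_C$ for any $y\in C$, so it is bounded below by $1+\vk_*K_C>0$. Proposition~\ref{gibbs} therefore provides a state $\omega$.

{\it Step 2: the limit.} Restrict kernels to $\mathsf Y$, and represent $A^+(f)$ by $a^+(f)$. This defines a $*$-representation of $\mathbb B_0$. Composing it with $\omega$, we get a positive normalized functional $\tau_\varepsilon$ on $\mathbb B_0$. By \eqref{fock}, $\tau_\varepsilon$ satisfies \eqref{rel} with $c_i$ replaced by the contraction $c_i^\varepsilon$ in which $m$ takes the place of $dy$. As $\varepsilon\to0$, the function in $c_i^\varepsilon F$ converges uniformly to that in $c_iF$.

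We claim that, for fixed $\mathbf g_1,\dots,\mathbf g_n$, the number $\tau_\varepsilon(F)$ converges as $\varepsilon\to0$ and is bounded by a constant times $\|\varphi\|_\infty$, uniformly in $\varepsilon$.

For Wick-ordered $F$, formula \eqref{omega} expresses $\tau_\varepsilon(F)$ as a finite sum of integrals $\int\Psi(p(y_1),\dots,p(y_n))$ against fixed finite measures on $\Lambda^n$. The functions $\Psi$ are continuous, independent of $\varepsilon$, and bounded by a constant times $\|\varphi\|_\infty$. So the claim holds, and the limit is the value prescribed by \eqref{gi}.

For other $F$, choose $i$ with $(\sharp_i,\sharp_{i+1})=(-,+)$ and write
\[
\tau_\varepsilon(F)=\tau_\varepsilon(U_i'F)+\tau_\varepsilon(c_i^\varepsilon F).
\]
The claim follows by induction on $n$ and on the number of pairs $k<l$ with $(\sharp_k,\sharp_l)=(-,+)$.

The limit $\tau$ is positive and continuous in $\varphi$, and it satisfies \eqref{rel} and \eqref{gi}. These properties determine it on $\mathbb B_0$. So the limits for different $(\Lambda,\mathcal G_0)$ agree and define a state on $\mathbb A$.
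\end{proof}

Condition (G3) is automatic when $\rho$ is concentrated on the diagonal. In particular, we obtain the following extension of \cite[Theorem~5.7(ii)]{LO}.

\begin{corollary}\label{corG}
For every $Q$ and every $K\in\mathcal L(\mathcal G)$, a gauge-invariant quasi-free state with covariance $\rho[g_1,g_2]=\nu^{(2)}\int_Z(Kg_1)g_2\,dz$ exists if and only if $K\ge0$ and $1+\vk_*K\ge0$.
\end{corollary}

\section{Strongly quasi-free states}\label{sec5}

Let $\lambda$ be a covariance on $\mathbf G$. Let $Y_\sharp$ be the closed set of those $y$ for which every neighbourhood supports some $u\in C_0(Y)\odot\mathcal G^\sharp$ with $\lambda(u^*,u)\ne0$. If the form $\lambda(u^*,u)$ is positive, then
\begin{equation}\label{supp}
\supp\lambda[g^\sharp,g'^{\sharp'}]\subset Y_{-\sharp}\times Y_{\sharp'}.
\end{equation}
The Fock state is strongly quasi-free \cite[Proposition~5.3]{LO}. It is the only strongly quasi-free state with $Y_-=\varnothing$, because this condition means that $A^-$ annihilates the cyclic vector.

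\begin{theorem}\label{thmS}
A covariance $\lambda$ on $\mathbf G$ with $Y_-\ne\varnothing$ belongs to a strongly quasi-free state on $\mathbb A$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(S1)] $\lambda(u^*,u)\ge0$ for all $u\in C_0(Y)\odot\mathbf G$.
\item[\rm(S2)] The matrix $\vk(y)$ is a constant scalar $\vk\in\{1,-1\}$, and for admissible signs
\[
\lambda[\mathbf g,\mathbf g'](dy\,dw)-\vk\,\lambda[\mathbf g',\mathbf g](dw\,dy)=\gamma(\mathbf g,\mathbf g')\,\nu^{(2)}(dy\,dw).
\]
\item[\rm(S3)] $Q(y,w)=Q(y',w)$ for all $(y,y')\in\supp\lambda$ and $w\in Y$.
\item[\rm(S4)] We have
\begin{align}
\wt Q(y,w)&=Q(w,y),&&y\in Y_-,\ w\in Y_+,\tag{C1}\\
\wh Q(y,w)&=Q(y,w),&&y,w\in Y_-,\tag{C2}\\
\wt Q(y,w)\wt Q(w,y)&=1,&&y,w\in Y_-.\tag{C3}
\end{align}
\end{itemize}
\end{theorem}

Applying the tilde to (C1), we get
\begin{equation}
\wt Q(w,y)=\wh Q(y,w),\qquad y\in Y_-,\ w\in Y_+.\tag{C1$'$}
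\end{equation}
The relation \eqref{rel} for two-point functions reads
\begin{equation}\label{two}
\lambda[\mathbf g,\mathbf g'](dy\,dw)\Tr-\lambda[\mathbf g',\mathbf g](dw\,dy)\Tr Q'(w,y)=\gamma(\mathbf g,\mathbf g')\,\nu^{(2)}(dy\,dw)\Tr .
\end{equation}

\begin{lemma}\label{twolem}
Assume {\rm(S1)}, {\rm(S3)}, {\rm(C1)}, and that $\vk(y)\equiv\vk$ is scalar. Then $\Tr Q'(w,y)=\vk\Tr$ for $(w,y)\in\supp\lambda[\mathbf g',\mathbf g]$. Hence \eqref{two} is equivalent to the identity in {\rm(S2)}.
\end{lemma}

\begin{proof}
By (S3), $Q(w,y)=Q(y,w)=Q(y,y)=Q(w,w)$ on the support. For the signs $(-,+)$, this gives $Q'(w,y)=\wt Q(y,y)$. For equal signs, \eqref{supp} shows that one of $y,w$ lies in $Y_-$ and the other in $Y_+$. Then (C1) gives $Q(y,y)=\wt Q(y,y)=\wh Q(y,y)$, and again $Q'(w,y)=\wt Q(y,y)$. Now use \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thmS}]
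Condition (S1) is clear. Write $\lambda_{ij}:=\lambda[\mathbf g_i,\mathbf g_j](dy_i\,dy_j)$, and let $\mathbb T(v_1\otimes\dots\otimes v_4):=\langle v_1,v_4\rangle\langle v_2,v_3\rangle$. For $n=4$,
\begin{equation}\label{four}
W_\lambda(F)=\int\Big[\lambda_{12}\lambda_{34}\,(\Tr\otimes\Tr)+\lambda_{14}\lambda_{23}\,\mathbb T+\lambda_{13}\lambda_{24}\,\mathbb T\,Q_3(y_2,y_3)\Big]\varphi .
\end{equation}
Apply \eqref{rel} with $i=3$. The terms containing $\lambda_{12}$ cancel by \eqref{two}. Since $M\mapsto\mathbb TM_3$ is injective, we obtain, for admissible $(\sharp_3,\sharp_4)$,
\begin{equation}\label{key}
\lambda_{13}\lambda_{24}\big[Q'(y_4,y_3)-Q(y_2,y_3)\big]=\lambda_{14}\lambda_{23}\big[1-Q(y_2,y_4)Q'(y_4,y_3)\big].
\end{equation}

{\it Step 1: separating the two sides of \eqref{key}.} Fix a real unit vector $g\in\mathcal G$. Let $\mu_\sharp$ be the non-atomic part of the restriction of $\lambda[g^{-\sharp},g^\sharp]$ to the diagonal, regarded as a measure on $Y$. Let $Y_\sharp^\circ\subset Y_\sharp$ be its support. By \eqref{two},
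\[
\mu_+(dy)\Tr-\mu_-(dy)\Tr\wt Q(y,y)=dy\,\Tr,\qquad\text{so}\quad Y_+^\circ\cup Y_-^\circ=Y .
\]
Let $S_\sharp$ be the closure of the union of the supports of all $\lambda[\mathbf g,g'^\sharp]$. Then $\supp\lambda=S_+\cup S_-$, $S_\sharp\subset Y\times Y_\sharp$, and $(y,y)\in S_\sharp$ for $y\in Y_\sharp$.

In \eqref{key}, take $\mathbf g_3=g^{\sharp_3}$ and $\mathbf g_1=\mathbf g_3^*$. Let $N$ be the countable set of those $a\in Y$ for which $(a,a)$ is an atom of $\lambda_{13}$ or $|\lambda_{14}|(\{a\}\times Y)>0$. Restrict \eqref{key} to the set $\{y_1=y_3\notin N\}$. The right-hand side vanishes by Fubini's theorem, while $\lambda_{13}$ becomes $\mu_{\sharp_3}$. Hence
\[
Q'(y,w)=Q(y',w)\qquad\text{for }w\in Y^\circ_{\sharp_3},\ (y',y)\in S_{\sharp_4}.
\]
In the same way, taking $\mathbf g_4=g^{\sharp_4}$, $\mathbf g_1=\mathbf g_4^*$ and restricting to $y_1=y_4$, we get $Q'(w,y)=Q(w,y')$ for $w\in Y_{\sharp_4}^\circ$, $(y',y)\in S_{\sharp_3}$. Inserting the admissible signs, we find, for $(y',y)$ in the indicated sets,
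\begin{align}
w\in Y_+^\circ:&\quad Q(y,w)=Q(y',w)\ \text{ on }S_+,\qquad \wt Q(y,w)=Q(w,y')\ \text{ on }S_-;\label{plus}\\
w\in Y_-^\circ:&\quad \wt Q(w,y)=Q(y',w)\ \text{ on }S_+,\qquad \wh Q(y,w)=Q(y',w)\ \text{ on }S_-.\label{minus}
\end{align}
Each of these identities holds also with $y'=y$, and its left-hand side does not involve $y'$. This proves (S3).

{\it Step 2: {\rm(C2)} and {\rm(C1)}.} Let $y,w\in Y_-$. If one of them lies in $Y_-^\circ$, then (C2) follows from \eqref{minus}, after taking adjoints if necessary. Otherwise both lie in $Y_+^\circ$, and \eqref{plus} gives $\wt Q(y,w)=Q(w,y)$ and $\wt Q(w,y)=Q(y,w)$. These imply (C2).

Now let $y\in Y_-$ and $w\in Y_+$. If $w\in Y_+^\circ$ or $y\in Y_-^\circ$, then (C1) is contained in \eqref{plus} or \eqref{minus}. Otherwise $w\in Y_-^\circ$ and $y\in Y_+^\circ$, so \eqref{plus} gives $\wt Q(w,y)=Q(y,w)$. Applying the tilde and (C2), we get $\wt Q(y,w)=\wh Q(w,y)=Q(w,y)$.

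{\it Step 3: {\rm(C3)}.} If one of $y,w\in Y_-$ lies also in $Y_+$, then (C3) follows from (C1), (C1$'$) and (C2). For the remaining points, take $F$ with signs $(+,-,+,-)$ and $\supp\varphi\subset(Y\setminus Y_+)^4$, and apply \eqref{rel} with $i=2$.

By \eqref{supp}, only covariances with signs $(+,-)$ contribute. So $W_\lambda(F)$ reduces to the first term of \eqref{four}, and the first term of $W_\lambda(U_2'F)$ vanishes. The second term of $W_\lambda(U_2'F)$ cancels $W_\lambda(c_2F)$ by \eqref{two}. The third term is
\[
\int\lambda_{12}\lambda_{34}\,\mathbb T\,Q_3(y_3,y_2)\,\wt Q_2(y_2,y_3)\,\varphi .
\]
Evaluation on basis vectors shows that $\mathbb TM_3=(\Tr\otimes\Tr)\wt M_2$. Consequently,
\[
\lambda_{12}\lambda_{34}\big[\wt Q(y_3,y_2)\wt Q(y_2,y_3)-1\big]=0\qquad\text{on }(Y\setminus Y_+)^4,
\]
which completes the proof of (C3).

{\it Step 4: {\rm(S2)}.} By \eqref{two}, $\Tr\wt Q(y,w)$ is a multiple of $\Tr$ for $(w,y)\in\supp\lambda[g'^+,g^-]$ and any $g,g'\in\mathcal G$. Hence $\vk(y)$ is scalar for $y\in Y_-$. By (C3), $\wt Q(y,y)^2=1$ there, so this scalar is $\pm1$. The spectrum of $\vk(y)$ does not depend on $y$, so $\vk(y)$ is the same scalar everywhere. Lemma~\ref{twolem} now gives (S2).
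\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thmS}]
We must show that $W_\lambda$ is positive and respects \eqref{rel}. We adapt the self-dual construction of \cite{A,AS}.

Fix $\Lambda$, $\mathcal G_0$, $\mathbb B_0$ as in Section~\ref{sec4}. Write $y\sim y'$ if $Q(y,\cdot)=Q(y',\cdot)$. Take $p$ from Lemma~\ref{disc} with $D_1=Y_+$ and $D_2=Y_-$, and let $\mathsf Y:=p(\Lambda)$. Let $\lambda_p$ be the image of $\lambda|_{\Lambda^2}$ under $p\times p$. It is positive, is supported on pairs of equivalent points, and satisfies \eqref{supp} with the same sets $Y_\pm$. As in Lemma~\ref{twolem}, it satisfies \eqref{two} with $dy$ replaced by its image $m$ under $p$.

As $\varepsilon\to0$, $W_{\lambda_p}(F)\to W_\lambda(F)$ and $W_{\lambda_p}(c_i^\varepsilon F)\to W_\lambda(c_iF)$, where $c_i^\varepsilon$ is the contraction with respect to $m$. So it suffices to realize $W_{\lambda_p}$ as a vector state in a $*$-representation of $\mathbb B_0$ that satisfies \eqref{rel} with $c_i^\varepsilon$.

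Let $H$ be the quotient of $V\otimes\C^{\mathsf Y}\otimes(\mathcal G_0^+\oplus\mathcal G_0^-)$ by the null space of the form $(f,f'):=\lambda_p(f'^*,f)$, and let $f\mapsto[f]$ be the quotient map. Then $H=\bigoplus_CV\otimes H_C$, an orthogonal sum over the equivalence classes in $\mathsf Y$. Since $Q$ is constant on products of classes, $U$ descends to an operator on $H^{\otimes2}$ as in Section~\ref{sec3}. In its Fock space, put
\[
b^+(f):=a^+([f]),\qquad b^-(f):=a([f^*]),\qquad \Phi_p(f):=b^+(f)+b^-(f).
\]
Extend $\Phi_p$ multiplicatively to a $*$-representation of $\mathbb B_0$.

Its vacuum moments are computed from \eqref{ann}, as in \cite[Theorem~4.2]{LO}. When the rightmost $b^-$, at place $i$, removes the vector created at place $j$, it produces $\lambda_p[\mathbf g_i,\mathbf g_j](dy_i\,dy_j)$ and the operator $\Tr_iQ_{i+1}(y_j,y_{i+1})\dotsm Q_{j-1}(y_j,y_{j-1})$. Since $y_i\sim y_j$, this is the recursion \eqref{theta}. So the vacuum state is $W_{\lambda_p}$.

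For kernels of length two and arbitrary signs, \eqref{fock} gives
\[
b^+b^+(F)=b^+b^+(UF),\quad b^-b^-(F)=b^-b^-(\wh UF),\quad b^-b^+(F)=\lambda_p(F)+b^+b^-(\wt UF).
\]
Hence, for $F$ with admissible signs $(\sharp,\sharp')$,
\begin{align*}
\Phi_p(F-U'F)={}&b^+b^+(UF-U'F)+b^-b^-(\wh UF-U'F)\\
&+b^+b^-(F-\wt UU'F)+b^+b^-(\wt UF-U'F)+\lambda_p(F-U'F).
\end{align*}
The last term equals $c_1^\varepsilon F$ by \eqref{two}. We show that the other four vanish. We may assume that $F$ is concentrated at one point $(y,w)\in\mathsf Y^2$. If $f$ is concentrated at $y$ and has sign $\sharp$, then $b^+(f)=0$ unless $y\in Y_\sharp$, and $b^-(f)=0$ unless $y\in Y_{-\sharp}$. For each of the four terms in turn, the table gives the set of $(y,w)$ where it can be non-zero, the identity that makes it vanish, and the source of that identity. A dash means that the identity is the definition of $Q'$.
\[
\begin{array}{c|c|c|c|c}
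(y,w)\in&\text{identity}&(+,+)&(-,-)&(-,+)\\ \hline
Y_\sharp\times Y_{\sharp'}&Q'(w,y)=Q(w,y)&\text{--}&\text{(C2)}&\text{(C1)}\\
Y_{-\sharp}\times Y_{-\sharp'}&Q'(w,y)=\wh Q(w,y)&\text{(C2)}&\text{--}&\text{(C1$'$)}\\
Y_\sharp\times Y_{-\sharp'}&\wt Q(w,y)Q'(w,y)=1&\text{(C1)}&\text{(C1$'$)}&\text{(C3)}\\
Y_{-\sharp}\times Y_{\sharp'}&Q'(w,y)=\wt Q(y,w)&\text{(C1)}&\text{(C1$'$)}&\text{--}
\end{array}
\]
This proves \eqref{rel} for length two. On the finite set $\mathsf Y$ every kernel is a sum of products, so \eqref{rel} follows for all lengths.
\end{proof}

\begin{corollary}\label{corS}
Assume that $\wt Q(y_1,y_2)=Q(y_2,y_1)$ on $Y^2$ and that $\vk(y)$ is scalar. Then $\vk(y)\equiv\vk=\pm1$. Let $\lambda_0$ be the two-point function of any quasi-free state on the CCR algebra ($\vk=1$) or the CAR algebra ($\vk=-1$) over $\mathcal G$. Then $\lambda[\mathbf g,\mathbf g']:=\lambda_0(\mathbf g,\mathbf g')\,\nu^{(2)}$ is the covariance of a strongly quasi-free state on $\mathbb A$. This state is not gauge-invariant if $\lambda_0$ does not vanish on $\mathcal G^+\times\mathcal G^+$.
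\end{corollary}

\begin{proof}
The hypothesis implies (C1)--(C3) on all of $Y^2$, and $\wt Q(y,y)^2=1$ gives $\vk^2=1$. Conditions (S1) and (S2) are the positivity and the commutation relations of $\lambda_0$. Condition (S3) is trivial.
\end{proof}

\section{The original gauge-invariant Wick formula}\label{sec6}

Definition~5.1(ii) of \cite{LO} requires that
\begin{equation}\label{printed}
\tau(\Phi(F))=W_\lambda(F)\qquad\text{for all Wick-ordered }F,
\end{equation}
where $\lambda[g^+,g'^-]=\rho[g,g']$ and $\lambda$ vanishes for equal signs. Together with Theorem~\ref{thmG}, the next result classifies these states.

\begin{proposition}\label{orig}
A state satisfies \eqref{printed} if and only if it satisfies \eqref{gi} and $\wh Q=Q$ on $Y_0^2$.
\end{proposition}

\begin{proof}
Suppose first that (G1) and (G3) hold and that $\wh Q=Q$ on $Y_0^2$. We show that the two formulas coincide. By (G3), we may replace $y_i$ by $y_j$ in \eqref{theta}. Then \eqref{fact} gives
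\[
W_\lambda(F\otimes F'^*)=\delta_{mn}\,\rho^{\otimes n}\big(F,(\Pi_nF'^*)^*\big).
\]
We have $(U_iF'^*)^*=\wh U_{n-i}F'$, so $(\Pi_nF'^*)^*=\Pi_nF'$ on $Y_0^n$. Conditions (G1) and (G3) imply \eqref{comm}, so $\Pi_n$ is symmetric for $\rho^{\otimes n}$. Thus we obtain the right-hand side of \eqref{gi}.

It remains to show that \eqref{printed}, which clearly implies (G1), also implies
\begin{equation}\label{goal}
\wh Q(y_4,y_3)=Q(y_2,y_3)\qquad\text{for }(y_2,y_4)\in\supp\rho,\ y_3\in Y_0 .
\end{equation}
Indeed, \eqref{goal} contains both $\wh Q=Q$ on $Y_0^2$ and (G3).

Take bounded neighbourhoods of $(y_2,y_4)$ and $(y_3,y_3)$. By polarization, each of them is charged by some measure $\rho[g_k,\bar g_k]$, $k=1,2$. For generic real $t$, both are charged by $\rho[g,\bar g]$ with $g=g_1+tg_2$. Let $\sigma$ be the restriction of this measure to a large square $\Lambda^2$, and let $\nu$ be the marginal of the symmetric measure $|\sigma|$. By continuity, it suffices to prove \eqref{goal} almost everywhere for $|\sigma|(dy_2\,dy_4)\,\nu(dy_3)$.

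Disintegrate $\sigma(dy'\,dy)=\sigma_y(dy')\,\nu(dy)$ with $\|\sigma_y\|=1$. Write $y\approx w$ if $\sigma_y$ and $\sigma_w$ are proportional. Identity \eqref{key} holds for the signs $(+,+,-,-)$, with $Q'=\wh Q$. Denote its left and right brackets by $A$ and $B$; they do not depend on $y_1$. For $\nu\otimes\nu$-almost all $(y_3,y_4)$,
\begin{equation}\label{dis}
\sigma_{y_3}(dy_1)\,\sigma_{y_4}(dy_2)\,A=\sigma_{y_4}(dy_1)\,\sigma_{y_3}(dy_2)\,B .
\end{equation}
If $y_4\not\approx y_3$, linear independence in the variable $y_1$ gives $A=0$ on $\supp\sigma_{y_4}$, which is \eqref{goal}. By the symmetry of $|\sigma|$, for almost all triples with $y_2\not\approx y_3$ we have $\wh Q(y_2,y_3)=Q(y_4,y_3)$. Applying the hat, we again get \eqref{goal}.

Almost all remaining triples lie in $C^3$, where $C$ is one of the countably many classes with $\nu(C)>0$. On $C$ we have $\sigma_y=\chi(y)\sigma_C$ with $|\chi|=1$. Let $E\subset C$ with $\nu(E)>0$. Integrating $\sigma$ against $\bar\chi1_E$ in the second variable gives $\nu(E)\sigma_C\ne0$. By the Cauchy--Schwarz inequality, $\nu(E)\int_E\chi\,d\sigma_C\ne0$, so $|\sigma_C|(E)>0$. Hence $\Gamma:=\supp(\nu|_C)$ is contained in $\supp\sigma_C$, and \eqref{dis} gives $A=B$ on $\Gamma^3$. Taking $y_2=y_4=y$ and $y_3=w$, we get
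\[
\big(1+Q(y,y)\big)\wh Q(y,w)=1+Q(y,w),\qquad y,w\in\Gamma .
\]
Multiplying each side on the right by its adjoint yields $2Q(y,y)=Q(y,w)+Q(w,y)$. Unitaries are extreme points of the unit ball, so $Q$ equals a constant $R$ on $\Gamma^2$. Taking the trace of $(1+R)\wh R=1+R$ gives $\tr(R\wh R)=\tr1$. Therefore $\wh R=R$, and \eqref{goal} holds on $\Gamma^3$.
\end{proof}

\section{Examples}\label{sec7}

\subsection{Yang's solution}

Let $r\ge2$, let $\mathsf F$ be the flip of $V^{\otimes2}$, and consider the solution \cite{Y}
\[
Q(y_1,y_2)=\pm\,\frac{1+i(y_1-y_2)\mathsf F}{1+i(y_1-y_2)} .
\]
Here $Q(y,y)=\pm1$. So $\wt Q(y,y)$ has rank one, and \cite[Theorem~5.7]{LO} does not apply. We have $\wh Q=Q$, so \eqref{gi} and \eqref{printed} define the same states, and $\vk(y)=\pm r$.

By Corollary~\ref{corG}, every $K\ge0$ gives a state for the plus sign. For the minus sign, the exact range is $0\le K\le1/r$. Condition (G3) forces every covariance to be concentrated on the diagonal. By (S2), the Fock state is the only strongly quasi-free state.

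\subsection{Abelian anyons}

Let $r=1$ and $Q(y,y)=-1$. Then $\wt Q=\wh Q=Q$, so (C2) and (C3) always hold, and (C1) says that $Q$ is real on $Y_-\times Y_+$. For the completely filled state $K=1$, which is excluded in \cite[Theorem~5.7]{LO}, we have $Y_+=\varnothing$. This state is therefore strongly quasi-free for every such $Q$. So (C1) cannot be replaced by crossing symmetry on all of $Y^2$.

\subsection{Particles of opposite type}

Let $r=2$, let $\theta$ be the transposition of $1$ and $2$, and let $q$ be continuous with $|q|=1$ and $\overline{q(y_1,y_2)}=q(y_2,y_1)$. As in \cite[\S6.3.1]{LO}, put
\[
Q(y_1,y_2)e_i\otimes e_i=q(y_1,y_2)\,e_{\theta(i)}\otimes e_{\theta(i)},\qquad Q(y_1,y_2)e_i\otimes e_{\theta(i)}=q(y_2,y_1)\,e_i\otimes e_{\theta(i)} .
\]
Then $\wt Q(y_1,y_2)=Q(y_2,y_1)$ and $\vk(y)=q(y,y)$. By Corollary~\ref{corS}, every bosonic quasi-free state over $\mathcal G$ (if $q(y,y)=1$), or every fermionic one (if $q(y,y)=-1$), yields a strongly quasi-free state of this system. Squeezed states and BCS states give examples that are not gauge-invariant.

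\end{document}
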